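\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Kbar}{\overline{K}}

\title{A Manin--Mumford Theorem for the Generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

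\begin{abstract}
On a curve in positive characteristic, the vector bundles that are periodic under Frobenius pullback play the role of torsion points in the moduli space.
Ducrohet--Mehta show that, taken all together, they are Zariski dense.
For the generic curve in large characteristic, we determine the Zariski closure of an arbitrary set of them in rank 2.
In rank $r$ and genus $g>r^2/2$, we show that every infinite set of them with irreducible adjoint monodromy is already dense.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over a separably closed field $K$ of characteristic $p$, with relative Frobenius $F:X\to X'$.
Let $M=M(X)$ be the moduli space of semistable bundles of rank $r\geq 2$ with trivial determinant.
We write $M^s$ for its stable locus, and we measure degrees of subvarieties with the ample determinant line bundle $\Theta$.
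Pullback along $F$ is the \textit{generalized Verschiebung} $V:M(X')\dashrightarrow M(X)$, see \cite[Theorem A.6]{Oss}.
Composing with the relative Frobenius of $M$, we get the rational self-map
\[\Phi:M\dashrightarrow M,\qquad E\mapsto F_{\mathrm{abs}}^*E.\]

Much of the interest in $V$ comes from the fundamental group.
A continuous representation $\rho:\pi_1(X)\to \SL_r(\Fbar)$ defines a bundle $E_\rho$, and Lange--Stuhler \cite{LS} identify these bundles with the ones that are periodic under Frobenius pullback.
Their analogues in the Jacobian are the torsion points of order prime to $p$, so we call the points $[E_\rho]\in M(K)$ the \textit{torsion points} of $M$.
They are dense by Ducrohet--Mehta \cite{DM}.
For $r=2$ and a general curve, the degree of $V$ was recently made explicit by S.~Zhang \cite{Zh}, building on work of Kondo--Wakabayashi.
Less is known about the subvarieties of $M$ that are invariant, or that contain many torsion points; see \cite{Las,Yang} for examples in genus 2 and characteristic 2.

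For abelian varieties, such subvarieties are described by the Manin--Mumford theorem \cite{Hru,PR}.
We prove a non-abelian version.
We call $X$ \textit{generic} if the Kodaira--Spencer map $\operatorname{Der}(K)\to H^1(X,T_X)$ is surjective.
The basic example is the universal curve over a separable closure of the function field of $\mathcal{M}_g\otimes\Fbar$.
Throughout, ``$p$ is large'' means that $p$ exceeds a constant depending only on $g$ and $r$.

\begin{theorem}[Manin--Mumford in rank 2]\label{thm: rank two}
Let $r=2$, let $X$ be a generic curve of genus $g\geq 2$, and let $p$ be large.
Then the Zariski closure of any set of torsion points of $M$ is a finite union of subvarieties from the following list:
\begin{enumerate}
\item[(i)] a torsion point;
\item[(ii)] the Kummer variety $\{L\oplus L^{-1}: L\in \operatorname{Pic}^0(X)\}$;
\item[(iii)] the variety $\{f_*L: L\in P\}$, where $f:\widetilde X\to X$ is a connected \'etale double cover and $P$ is one of the two translates of its Prym variety on which $\det f_*L\cong\cO_X$;
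\item[(iv)] $M$ itself.
\end{enumerate}
\end{theorem}

We write $\ad$ for trace zero endomorphisms.

\begin{theorem}[Higher rank]\label{thm: higher rank}
Let $X$ be a generic curve and let $p$ be large.
\begin{enumerate}
\item[(a)] Assume that $r=2$ or $2g>r^2$.
Then every infinite set of torsion points $[E_\rho]$ with $\ad\rho$ irreducible is Zariski dense in $M$.
Moreover, the number of such points on a divisor in $|n\Theta|$ is bounded independently of the divisor.
\item[(b)] Assume that $g\geq r^2-1$.
If the stable torsion points on an irreducible subvariety $W\subset M$ are dense in $W$, then $g-1$ divides $\dim W$.
\end{enumerate}
\end{theorem}

Part (a) applies to the surjections $\pi_1(X)\to\SL_r(\mathbb{F}_q)$, which exist for every power $q$ of $p$ by \cite{Ste}.
Thus any nonempty open condition on vector bundles holds for all but finitely many of the associated bundles, with all $q$ taken together.

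The proofs start from a lower bound for the degree of $V$ on every subvariety.
It holds for all curves.

\begin{theorem}[Degree bound]\label{thm: degree}
There is a constant $c=c(g,r)\geq 1$ with the following property.
Let $X$ be any curve of genus $g$ over an algebraically closed field of characteristic $p>c$.
Let $Y\subset M(X')$ be an integral closed subvariety of dimension $d$ whose general point has stable pullback, and let $Z$ be the closure of $V(Y)$.
Then $V|_Y$ is generically finite, and
\[\deg(V|_Y)\cdot\deg Z\;\geq\; (p/c)^d\,\deg Y.\]
In particular, $V$ has finite fibers over $M^s$.
\end{theorem}

\subsubsection*{Method and background}

Suppose that the torsion points are dense in a subvariety $W$ of dimension $d$.
After replacing $W$ by a suitable iterated preimage, Theorem \ref{thm: degree} provides at least $(p/c)^d$ connections, counted with multiplicity, on a general bundle of $W$, whose isomonodromic deformations stay inside $W$.
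The last condition is expressed by equations whose degrees do not depend on $p$.
B\'ezout's theorem then forces a $d$-dimensional family of such connections, and we rule this out by deforming the curve at one point at a time.

The idea of playing the Kodaira--Spencer class against infinitely $p$-divisible points is due to Abramovich--Voloch \cite{AV} for abelian varieties.
In characteristic zero, Landesman--Litt \cite{LL1,LL2} use the trace pairing into quadratic differentials, and the resulting failure of global generation, to constrain isomonodromic families.
Our \S\ref{subsec: schiffer} builds on their idea.
The uniformity in Theorem \ref{thm: higher rank}(a) follows by a compactness argument in the style of \cite{Sca}.

\begin{remark}
Some assumption on $X$ is necessary: if $X$ covers a curve of smaller genus at least $2$, then pullback produces further subvarieties with dense torsion points.
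We do not know whether the assumption on $p$ is necessary, and our bound on $p$ is not explicit.
For $r\geq 3$ and reducible $\ad\rho$, we obtain only the restriction in (b), and not a list as in Theorem \ref{thm: rank two}.
\end{remark}

\subsubsection*{Outline}
Theorem \ref{thm: degree} is proved in \S\ref{sec: degree}.
In \S\ref{sec: rigidity} we turn it into a rigidity statement, from which Theorems \ref{thm: rank two} and \ref{thm: higher rank} are deduced in \S\ref{sec: MM}.
In \S\ref{sec: applications} we give applications to the orbits of $\Phi$ and to Hasse--Witt invariants.

\section{Proof of Theorem \ref{thm: degree}}\label{sec: degree}

For an $\SL_r$-bundle $\cH$ on $X\times C$, let $\Theta(\cH)$ be the inverse of the determinant of cohomology along $X$.
If $C$ is a smooth projective curve, then $\deg\Theta(\cH)=c_2(\cH)$.
Frobenius pullback multiplies this number by $p$, but it also creates unstable fibers, at which the map $C\to M$ loses degree.
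We bound this loss independently of $p$.

\subsection{Connections on a fixed stable bundle}

The following lemma is a special case of Simpson's closedness conjecture, proved by Dimakis--Schulz \cite{DS} in rank 2 and by Hu \cite{Hu} in general.
We include a short proof of the case we need.

\begin{lemma}\label{lm: closed}
Work over an algebraically closed field of characteristic zero.
Let $C$ be a smooth connected curve with a point $0$, and let $\cH$ be an $\SL_r$-bundle on $X\times C$ with a connection along $X$.
If $\cH_t$ is isomorphic to a fixed stable bundle $E$ for all $t\neq 0$, then $\cH_0$ is semistable.
\end{lemma}
\begin{proof}
Since $E$ is simple, we can shrink $C$ around $0$ so that $\cH\cong E\boxtimes\cO$ over $C\setminus 0$.
Use this isomorphism to extend the vector bundle $\cH$ to the smooth completion $\overline C$, constantly away from $0$.

Write the Atiyah class of $\cH$ as $a_X+a_C$, according to the splitting of $\Omega^1_{X\times\overline C}$.
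The class $a_X$ vanishes on $X\times C$, where we have a connection along $X$.
The class $a_C$ vanishes on $X\times(\overline C\setminus 0)$, where $\cH$ is constant.
These open sets cover the surface, so the cup products of $a_X$ with $a_C$ vanish.
We also have $a_X^2=a_C^2=0$, since each factor is a curve.
Hence $\operatorname{ch}_2(\cH)$ has degree $0$.

By Faltings \cite{Fal}, there is a nonzero bundle $E_1$ on $X$ with $H^*(E\otimes E_1)=0$.
By Grothendieck--Riemann--Roch, the inverse determinant of cohomology of $\cH\otimes E_1$ has degree $-\rk(E_1)\operatorname{ch}_2(\cH)=0$ on $\overline C$.
Its canonical section is nonzero, so it vanishes nowhere.
Thus $H^*(\cH_0\otimes E_1)=0$, which implies that $\cH_0$ is semistable.
\end{proof}

\subsection{A bound independent of the characteristic}

Fix an affine scheme $T$ with trivial relative tangent bundle over $\mathbb{Z}$ and an \'etale surjection $T\to\mathcal{M}_g$.
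Let $\mathcal{X}\to T$ be the universal curve.

\begin{proposition}\label{prop: curves}
There is a constant $c=c(g,r)\geq1$ such that the following holds over every algebraically closed field of characteristic $p>c$.
Let $C$ be a smooth projective curve, and let $\cH$ be an $\SL_r$-bundle on $X\times C$ with a connection along $X$.
Assume that $\mu_{\max}(\cH_t)\leq (r-1)(2g-2)$ for all $t$, and that the general $\cH_t$ is stable.
Let $u:C\to M$ be the morphism extending $t\mapsto[\cH_t]$.
Then
\[c_2(\cH)\leq c\cdot\deg u^*\Theta.\]
\end{proposition}
\begin{proof}
The relative moduli space over $T$ is projective \cite{Lan}, and $\Theta$ is relatively ample \cite{Fal}.
So, for some $b>0$, there are sections $\theta_0,\ldots,\theta_l$ of $\Theta^{b}$ on the stack of semistable $\SL_r$-bundles on $\mathcal{X}/T$ which have no common zero, and which define a map $\vartheta$ to $\mathbb{P}^l_T$ that is finite on each $M(X)$.
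They extend to the stack of all $\SL_r$-bundles, which is smooth with unstable locus of codimension at least $2$.

The $\SL_r$-bundles with connection that satisfy the bound on $\mu_{\max}$ form a stack of finite type over $T$.
Let $\mathcal{B}$ be a scheme of finite type with a smooth surjection to this stack.
Let $\mathcal{B}^s\subset\mathcal{B}$ be the open set where the underlying bundle is stable.

Let $S\subset\mathbb{P}^l_T$ be an integral closed subscheme whose generic point has characteristic zero.
Let $\Gamma^\circ\subset\mathcal{B}\times_T S$ be the graph of $\vartheta$ on $\mathcal{B}^s\cap\vartheta^{-1}(S)$, and let $\Gamma$ be its reduced closure.
Let $D\subset\Gamma$ be the subscheme defined by $\theta_0=\cdots=\theta_l=0$.

We claim that $D$ does not dominate $S$.
Otherwise $D$ meets the geometric generic fiber of $\Gamma\to S$, in which the fiber of $\Gamma^\circ$ is dense.
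We can then map a smooth pointed curve $(C_0,0)$ to this fiber so that $0$ goes to $D$ and $C_0\setminus 0$ goes to $\Gamma^\circ$.
The bundles over $C_0\setminus 0$ are stable and have the same image under $\vartheta$, so they are all isomorphic.
The bundle over $0$ is unstable.
This contradicts Lemma \ref{lm: closed}.

Therefore, there is a homogeneous form $s$ which does not vanish identically on $S$, and whose pullback to $\Gamma$ lies in the ideal of $D$.
Apply this to the components of $\mathbb{P}^l_T$, then to the components of $S\cap\{s=0\}$ with generic point of characteristic zero, and so on.
By Noetherian induction, we obtain finitely many pairs $(S,s)$ such that the sets $S\setminus\{s=0\}$ cover $\mathbb{P}^l_T$ away from finitely many primes.
Take $c$ larger than these primes and than all the numbers $1+\deg s$.

Now let $\cH$ be as in the statement.
Choose $(S,s)$ such that the generic point of $C$ maps to $S\setminus\{s=0\}$.
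\'Etale locally, $\cH$ is induced by a map to $\mathcal{B}$, and together with $\vartheta\circ u$ this gives a map to $\Gamma$.
So the divisor $D_C$ of common zeros of the $\theta_i(\cH)$ is bounded by the divisor of the pullback of $s$.
Since $\Theta(\cH)^b(-D_C)\cong u^*\Theta^b$, we get
\[b\,c_2(\cH)=b\deg u^*\Theta+\deg D_C\leq b(1+\deg s)\deg u^*\Theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degree}]
Let $\widetilde Y^\circ\subset M(X')\times M(X)$ be the graph of $V$ on the open subset of $Y$ where the pullback is stable, and let $\widetilde Y$ be its closure.
Let $h'$ and $h$ be the pullbacks to $\widetilde Y$ of $\Theta$ from the two factors.

Let $C\subset\widetilde Y$ be an integral curve meeting $\widetilde Y^\circ$.
By semistable reduction, some smooth finite cover of $C$ carries a family $\mathcal{E}$ of semistable $\SL_r$-bundles inducing the map to $M(X')$.
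The family $\cH=(F\times\mathrm{id})^*\mathcal{E}$ has the canonical connection along $X$, and $c_2(\cH)=p\,c_2(\mathcal{E})$.
Its fibers satisfy $\mu_{\max}\leq(r-1)(2g-2)$, as does the Frobenius pullback of any semistable bundle of rank $r$ and degree $0$ \cite{Sun}.
Proposition \ref{prop: curves} gives
\[p\,(h'\cdot C)\leq c\,(h\cdot C).\]

Suitable multiples of $h$ and $h'$ are base point free.
Hence, for $0\leq i<d$, a positive multiple of $h'^{\,i}h^{d-1-i}$ is represented by a possibly empty sum of curves meeting $\widetilde Y^\circ$.
It follows that $p\,h'^{\,i+1}h^{d-1-i}\leq c\,h'^{\,i}h^{d-i}$, and so
\[p^d\deg Y=p^d\,h'^{\,d}\leq c^d\,h^d.\]
In particular $h^d>0$.
Thus $V|_Y$ is generically finite, and $h^d=\deg(V|_Y)\deg Z$.
\end{proof}

\section{Rigidity}\label{sec: rigidity}

From now on, $X/K$ is generic and $p$ is large.
Set $\omega=\omega_X$, $m=r^2-1$, and $N=\dim M=m(g-1)$.
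Since $p\nmid r$, the trace form makes $\ad E$ self-dual, and $H^0(\ad E)=0$ for stable $E$.
Note also that an integral $K$-variety with dense $K$-points is geometrically integral.
This section is devoted to the following statement.

\begin{proposition}[Rigidity]\label{prop: rigidity}
Let $W_1,W\subset M$ be integral closed subvarieties with dense $K$-points, such that $W$ meets $M^s$ and $d=\dim W>0$.
Assume that $\Phi$ maps $W_1$ dominantly to $W$, and that $\deg W_1\geq\deg W$.
Let $E$ be a general point of $W$.
\begin{enumerate}
\item[(a)] If $\ad E$ is stable, and $r=2$ or $2g>r^2$, then $W=M$.
\item[(b)] If $\ad E$ is semistable with no trivial Jordan--H\"older factor, and $g\geq m$, then $g-1$ divides $d$.
\end{enumerate}
\end{proposition}

\subsection{Horizontal subvarieties}\label{subsec: horizontal}

Let $\Conn\to M^s$ be the moduli space of $\SL_r$-connections on stable bundles.
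It is a torsor under the rank $N$ vector bundle with fibers $H^0(\ad E\otimes\omega)$.

A bundle with connection $(E,\nabla)$ extends canonically to any first order deformation of the curve: if the curve is reglued by $1+\epsilon\nu$ for a vector field $\nu$, then the bundle is reglued by $1+\epsilon\nabla_\nu$.
This is the \textit{isomonodromic deformation}.
It lifts a basis of vector fields on $T$ to vector fields $\xi_1,\ldots,\xi_{3g-3}$ on the relative version of $\Conn$ over $T[1/r]$.
Cover the relative stable moduli space by finitely many affine charts $\Spec A$ over which this torsor is $\Spec A[y_1,\ldots,y_N]$.
These rings are finitely generated over $\mathbb{Z}$.
So there is an integer $\gamma=\gamma(g,r)\geq 1$ such that, on every chart,
\begin{equation}\label{eq: gamma}
\deg_y(\xi_i f)\leq\deg_y(f)+\gamma.
\end{equation}

Choose a $K$-point of $T$ giving $X$.
Since $X$ is generic, our basis of vector fields on $T$ is induced by derivations of $K$.
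Using them, we extend the $\xi_i$ to derivations of the structure sheaf of the $K$-variety $\Conn$.
They are not $K$-linear, but they still satisfy \eqref{eq: gamma}.
We call a locally closed subvariety of $\Conn$ \textit{horizontal} if its ideal is preserved by all the $\xi_i$.

If $E$ is defined over $K$ and has stable pullback, then the $K$-point $(F_{\mathrm{abs}}^*E,\nabla^{\mathrm{can}})$ is horizontal.
Indeed, it has flat local frames whose transition matrices consist of $p$-th powers, and these are killed by every derivation.

\begin{lemma}\label{lm: Q}
Let $W_1,W$ be as in Proposition \ref{prop: rigidity}.
Then there is a horizontal integral subvariety $Q\subset\Conn$ which is smooth over the smooth locus of $W$, of relative dimension at least $d$.
\end{lemma}
\begin{proof}
Let $Y\subset M(X')$ be the Frobenius twist of $W_1$.
It has the same degree as $W_1$.
By Theorem \ref{thm: degree}, the degree $\delta$ of $V:Y\dashrightarrow W$ satisfies
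\begin{equation}\label{eq: lower}
\delta\geq(p/c)^d.
\end{equation}
Cartier descent \cite[Theorem 5.1]{Ka1} identifies $V^{-1}(M^s)$ with the closed subscheme of $\Conn$ where the $p$-curvature vanishes.
Let $\widehat Y\subset\Conn$ be the image of $Y\cap V^{-1}(M^s)$.
The points $(F_{\mathrm{abs}}^*E,\nabla^{\mathrm{can}})$ with $E\in W_1(K)$ are dense in $\widehat Y$, so $\widehat Y$ is horizontal.

Work in a chart $R=A_K[y]$ lying over the generic point of $W$.
Let $I_0\subset R$ be generated by the ideal of $W$, and let $I_{j+1}$ be generated by $I_j$ and the $\xi_i I_j$.
All these ideals vanish on $\widehat Y$.
Let $L=K(W)$, and for $j\geq1$ let $P_j\subset\mathbb{A}^N_L$ be the subscheme defined by $I_j$.
By \eqref{eq: gamma}, it is cut out by polynomials of degree at most $\gamma j$.
Let $e_j$ be its dimension, and let $z_j$ be the $e_j$-dimensional part of its fundamental cycle.
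We claim that
\begin{equation}\label{eq: bezout}
\deg z_j\leq(\gamma j)^N\qquad\text{and}\qquad \delta\leq(\gamma j)^N p^{e_j}.
\end{equation}

To see this, extend scalars to $\overline L$.
Taking $N-e_j$ general linear combinations of the equations of $P_j$, we get a complete intersection of dimension $e_j$ that contains $P_j$.
B\'ezout's theorem gives the first inequality.
Next, the $p$-curvature of a connection is locally $(\partial+a)^p$, where $a$ is affine-linear in $y$.
Its vanishing is thus given by equations of degree at most $p$, and their zero set is finite by Theorem \ref{thm: degree}.
Adding $e_j$ general linear combinations of them gives a finite complete intersection which contains the geometric generic fiber of $\widehat Y\to W$.
This fiber has length $\delta$, so the second inequality follows as well.

If $z_{j+1}\neq z_j$, then either the dimension drops, or the dimension stays the same and the degree drops.
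By \eqref{eq: bezout}, the dimension has to drop within $(\gamma j)^N$ consecutive changes starting from $j$, and it can drop at most $N$ times.
Hence $z_j=z_{j+1}$ for some $j\leq j_0$, where $j_0$ depends only on $N$ and $\gamma$.
Fix this $j$, and assume that
\[p>(c\gamma j_0)^N.\]
Then \eqref{eq: lower} and \eqref{eq: bezout} give $e_j\geq d$.

Let $\mathfrak q\subset R$ be the prime ideal of a component of $z_j$.
It has the same multiplicity in $z_j$ and in $z_{j+1}$, so $I_jR_{\mathfrak q}=I_{j+1}R_{\mathfrak q}$.
Thus the $\xi_i$ act on the Artinian local ring $R_{\mathfrak q}/I_jR_{\mathfrak q}$, whose length is less than $p$.
We can now argue as Seidenberg \cite{Sei} does in characteristic zero.
Let $f$ be in the maximal ideal, and let $n<p$ be minimal with $f^n=0$.
Then $nf^{n-1}\xi_i f=0$, so $\xi_i f$ is not a unit.
Therefore $\mathfrak q$ is preserved by the $\xi_i$.

The subvariety defined by $\mathfrak q$ is horizontal, and its generic fiber over $W$ is integral of dimension $e_j$ and degree less than $p$.
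The multiplicities of the geometric components of this fiber are powers of $p$, so they equal $1$.
Hence the map to $W$ is generically smooth, and we take $Q$ to be a suitable open subset.
\end{proof}

\subsection{Schiffer variations}\label{subsec: schiffer}

Let $Q$ be as in Lemma \ref{lm: Q}, and let $(G,\nabla)$ be the universal adjoint bundle with connection on $X\times Q$.
After shrinking $Q$, each $G_q$ satisfies the assumption on $\ad E$ in (a) or (b) of Proposition \ref{prop: rigidity}.
The restriction to $Q$ of the tangent bundle of $\Conn/K$ is the de Rham cohomology along $X$, which sits in an exact sequence of vector bundles
\[0\to H^0(G\otimes\omega)\to H^1_{\mathrm{dR}}(G)\to H^1(G)\to 0.\]
Let $U\subset H^1_{\mathrm{dR}}(G)$ be the tangent bundle of $Q/K$, and let $U^\perp$ be its orthogonal for the cup product.
The image of $U$ in $H^1(G)$ is $T_W$.
Put
\[\cF_1=U\cap H^0(G\otimes\omega),\qquad \cF_2=U^\perp\cap H^0(G\otimes\omega).\]
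Then $\cF_1$ is the relative tangent bundle of $Q\to W$, and $\cF_2$ is the pullback of the conormal bundle of $W$.
In particular, they are subbundles, both intersections commute with base change, and
\begin{equation}\label{eq: ranks}
\rk\cF_1\geq d,\qquad\rk\cF_2=N-d.
\end{equation}

Let $q\in Q(\Kbar)$, and let $x\in X(\Kbar)$ have local coordinate $z$.
The \textit{Schiffer variation} $X_\epsilon$ at $x$ is obtained by gluing the constant deformations of $X\setminus x$ and of the formal disc at $x$ by $1+\epsilon\nu$, where $\nu=z^{-1}\partial_z$.
Its class corresponds to a combination $\sum a_i\xi_i$ with $a_i\in\Kbar$.
Since $Q$ is horizontal, the formula $f\mapsto f(q)+\epsilon\sum a_i(\xi_if)(q)$ defines a morphism of schemes
\[q_\epsilon:\Spec\Kbar[\epsilon]\to Q,\]
along which $(X,G,\nabla)$ pulls back to the isomonodromic deformation on $X_\epsilon$.
The same formula applies to tangent vectors at $q$, on which isomonodromy acts by Gauss--Manin transport.
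So this transport carries $U_q$ into $q_\epsilon^*U$.
It preserves the cup product, so it also carries $U_q^\perp$ into $q_\epsilon^*U^\perp$.

\begin{lemma}\label{lm: transport}
\begin{enumerate}
\item[(a)] For $\theta\in\cF_{1,q}$ and $\psi\in\cF_{2,q}$, the quadratic differential $\tr(\theta\psi)$ is zero.
\item[(b)] Let $\phi\in\cF_{i,q}$ vanish at $x$.
Then the constant extension of $\phi$ over $X_\epsilon\setminus x$ is regular on $X_\epsilon$, and it belongs to $q_\epsilon^*\cF_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi\in H^0(G_q\otimes\omega)$.
Its constant extension over $X_\epsilon\setminus x$ reads $\phi+\epsilon\nabla(\iota_\nu\phi)$ in the chart of the disc, where $\iota_\nu$ is contraction with $\nu$.
The transport of the class of $\phi$ is represented by the constant extensions of $\phi$ on the two charts, together with the \v{C}ech cochain $\pm\epsilon\,\iota_\nu\phi$ on the punctured disc.

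(a) The image in $q_\epsilon^*H^1(G)$ of the transport of $\theta$ is $\pm\epsilon[\iota_\nu\theta]$, and it lies in the subbundle $q_\epsilon^*T_W$.
Hence $[\iota_\nu\theta]$ is tangent to $W$.
Pairing with the conormal vector $\psi$, we get $\operatorname{Res}_x\tr(\iota_\nu\theta\cdot\psi)=0$.
This says that $\tr(\theta\psi)$ vanishes at $x$, and $x$ is arbitrary.

(b) If $\phi(x)=0$, then $\iota_\nu\phi$ is regular on the disc.
So the constant extension is regular, and it differs from the above representative by a coboundary.
Its class is therefore the transport of $\phi$, which lies in $q_\epsilon^*U$ or $q_\epsilon^*U^\perp$ respectively.
\end{proof}

Let $\cF$ be one of $\cF_1,\cF_2$.
For a general point $(q,x_1,\ldots,x_j)$ of $Q\times X^j$, put $D=x_1+\cdots+x_j$, and let $\cF_q(-D)\subset\cF_q$ be the space of sections vanishing on $D$.
Let $G_j\subset G_q$ be the subbundle such that these sections generate $G_j\otimes\omega$ at the generic point of $X$.
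Let $b_j=b_j(\cF)$ be its rank.
Vanishing at one more general point imposes exactly $b_j$ conditions on $\cF_q(-D)$.
Hence
\begin{equation}\label{eq: sum}
b_0\geq b_1\geq\cdots,\qquad \rk\cF=b_0+\cdots+b_{j-1}+\dim\cF_q(-D).
\end{equation}

\begin{lemma}\label{lm: plateau}
If $b_j=b_{j+1}$, then $G_j$ is preserved by $\nabla$ and has degree $0$.
\end{lemma}
\begin{proof}
Over a dense open subset of $Q\times X^j$, the spaces $\cF_q(-D)$ form a subbundle $\cF(-D)$ of $\cF$, and the $G_j$ form a subbundle of $G$.
Fix a point of this open set and a general point $x\in X$.
Perform the Schiffer variation at $x$, keeping $D$ constant.
Pulling back, we obtain a subbundle $G_{j,\epsilon}$ of the isomonodromic deformation of $G_q$.

By Lemma \ref{lm: transport}(b), the constant extensions of the sections in $\cF_q(-D-x)$ belong to the pullback of $\cF(-D)$.
So they take values in $G_{j,\epsilon}\otimes\omega$.
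Since $b_{j+1}=b_j$, they generate it generically.
Therefore $G_{j,\epsilon}$ is the constant extension of $G_j$ over $X_\epsilon\setminus x$.

Let $s$ be a section of $G_j$ near $x$.
In the chart of the disc, $G_{j,\epsilon}$ has the meromorphic section $s+\epsilon z^{-1}\nabla_{\partial_z}s$.
Being a subbundle, it also has a regular section $s+\epsilon s'$.
Subtracting, we find that the image of $z^{-1}\nabla_{\partial_z}s$ in $G_q/G_j$ is regular at $x$.
In other words, the second fundamental form $G_j\to(G_q/G_j)\otimes\omega$ vanishes at $x$.
As $x$ is general, it is zero.

A bundle with a connection has degree divisible by $p$.
On the other hand, $\deg G_j\leq0$ because $G_q$ is semistable, and $\deg G_j\geq-m(2g-2)$ because $G_j\otimes\omega$ is generically generated by its sections.
For $p>m(2g-2)$, we conclude that $\deg G_j=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: rigidity}}

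We may assume that $d<N$.
Then $\cF_1$ and $\cF_2$ are nonzero by \eqref{eq: ranks}.
Put $\alpha=b_0(\cF_1)$ and $\beta=b_0(\cF_2)$.
By Lemma \ref{lm: transport}(a), we have
\begin{equation}\label{eq: orthogonal}
\alpha,\beta\geq1,\qquad\alpha+\beta\leq m.
\end{equation}
For $\cF=\cF_1$ or $\cF_2$, let $j$ be the first index with $b_j=b_{j+1}$.
Then $j\leq b_0-b_j$.

\subsubsection*{Part (b)}
By Lemma \ref{lm: plateau}, $G_j$ has degree $0$.
It has no trivial Jordan--H\"older factor, so $h^0(G_j\otimes\omega)=b_j(g-1)$.
Since $b_0\leq m-1\leq g-1$, equation \eqref{eq: sum} gives
\[\rk\cF\leq(b_0-b_j)(m-1)+b_j(g-1)\leq b_0(g-1).\]
Combining this with \eqref{eq: ranks} and \eqref{eq: orthogonal}, we get
\[N\leq\rk\cF_1+\rk\cF_2\leq(\alpha+\beta)(g-1)\leq N.\]
Hence equality holds throughout, and $N-d=\rk\cF_2=\beta(g-1)$.

\subsubsection*{Part (a) when $2g>r^2$}
Now $G_q$ is stable and $b_j<m$, so Lemma \ref{lm: plateau} forces $b_j=0$.
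Thus $b_0,b_1,\ldots$ decreases strictly until it reaches $0$, and
\begin{equation}\label{eq: triangle}
\rk\cF\leq\binom{b_0+1}{2}.
\end{equation}
By \eqref{eq: ranks} and \eqref{eq: orthogonal}, it follows that
\[m(g-1)\leq\binom{\alpha+1}{2}+\binom{\beta+1}{2}\leq1+\binom m2.\]
Since $m\geq3$, this implies $2g\leq m+1=r^2$, a contradiction.

\subsubsection*{Part (a) when $g=r=2$}
This is the only remaining case.
Here $m=N=3$, and \eqref{eq: triangle} still holds.
So one of $\cF_1,\cF_2$ has rank $1$.
At a general point $q=(E,\nabla)$, let it be spanned by $\theta\in H^0(\Lambda\otimes\omega)$, where $\Lambda\subset G_q$ is a line subbundle.
By stability, $-2\leq\deg\Lambda<0$.
The other one has rank at least $2$ and lies in $H^0(\Lambda^\perp\otimes\omega)$.

First suppose that $\Lambda$ is isotropic for general $q$.
Then $\Lambda=L^2$ for a line subbundle $L\subset E$ of degree $-1$.
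Its second fundamental form $\sigma\in H^0(L^{-2}\otimes\omega)$ is nonzero, since $p\nmid\deg L$.
Pulling back $\Lambda$ along $q_\epsilon$, we see that $L$ extends to the isomonodromic deformation along every Schiffer variation.
So the obstruction $[\iota_\nu\sigma]\in H^1(L^{-2})$ vanishes.
Pairing it with $\theta$, we find that $\sigma\theta$ vanishes at every point of $X$, which is absurd.

Now suppose that $\tr(\theta^2)\neq0$.
Then $H^0(G_q\otimes\omega)=\cF_{1,q}\oplus\cF_{2,q}$.
Let $Z$ be the divisor where $\Lambda\oplus\Lambda^\perp\to G_q$ degenerates.
It has degree $-2\deg\Lambda>0$.
Let $\Delta\in H^0(\omega^3)$ be the determinant of the evaluation map of $G_q\otimes\omega$.
This map factors through $(\Lambda\oplus\Lambda^\perp)\otimes\omega$, so $\Delta$ vanishes on the subscheme $Z$.
The divisor of $\tr(\theta^2)$ is $Z+2\operatorname{div}(\theta)$.
In genus 2, a quadratic differential has even order at each Weierstrass point, and hence so does $Z$.
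To reach a contradiction, it suffices to show that $\operatorname{div}(\Delta)$ is the reduced sum of the six Weierstrass points.

The hyperelliptic involution acts trivially on $M$; this holds in characteristic zero by \cite{NR}, and for large $p$ by spreading out.
So it lifts to $G_q$ and acts trivially on the cotangent space $H^0(G_q\otimes\omega)$.
Let $\mathcal{V}$ be the invariant part of the direct image of $G_q\otimes\omega$ on $\mathbb{P}^1$.
It has rank $3$, with $h^0(\mathcal{V})=3$ and $h^0(\mathcal{V}(-1))\leq h^0(G_q)=0$.
Thus $\mathcal{V}$ is trivial, and $\Delta\neq0$.
At a Weierstrass point, the involution acts on the fiber of $G_q$ through $\operatorname{SO}_3$, and on the fiber of $\omega$ by $-1$.
Its action on the fiber of $G_q\otimes\omega$ is therefore nontrivial, and the invariant sections do not span this fiber.
So $\Delta$ vanishes at all six points.
Since $\deg\omega^3=6$, we are done.\qed

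\section{Manin--Mumford}\label{sec: MM}

A subbundle of degree $0$ of a trivial bundle is constant.
Applying this on a Galois cover, we see that $E_\rho$ is semistable, and that its subbundles of degree $0$ correspond to the subrepresentations of $\rho\otimes\Kbar$.
The same holds for $\ad E_\rho=E_{\ad\rho}$.
Moreover $\Phi(E_\rho)=E_{\rho^{(p)}}$, where $\rho^{(p)}$ is obtained by raising the matrix entries to the $p$-th power.

\begin{lemma}\label{lm: tower}
Let $\Pi\subset M^s(K)$ be a set such that every point of $\Pi$ is the image under $\Phi$ of a point of $\Pi$.
Let $W_0\subset M$ be an integral closed subvariety of dimension $d>0$ in which $\Pi\cap W_0$ is dense.
Then there is a pair $W_1,W$ as in Proposition \ref{prop: rigidity} such that $\dim W=d$ and $\Pi\cap W$ is dense in $W$.
\end{lemma}
\begin{proof}
Choose a preimage in $\Pi$ for each point of $\Pi\cap W_0$.
Some irreducible component of the closure of these preimages maps dominantly to $W_0$.
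The points of $\Pi$ are dense in it, and it has dimension $d$ by Theorem \ref{thm: degree}.
Repeating this, we obtain an infinite sequence of such subvarieties, each mapping dominantly to the previous one.
Their degrees are positive integers, so they cannot decrease strictly at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: higher rank}]
(a) Let $\Pi$ be any set as in Lemma \ref{lm: tower} whose points have stable adjoint bundle.
Stability is an open condition.
So Lemma \ref{lm: tower} and Proposition \ref{prop: rigidity}(a) show that
\begin{equation}\label{eq: dense}
\text{every infinite subset of $\Pi$ is Zariski dense in $M$.}
\end{equation}
This applies to the set $\Pi$ of all $[E_\rho]$ with $\ad\rho$ irreducible, which is permuted by $\Phi$.

Suppose now that, for every $i$, some divisor $Z_i\in|n\Theta|$ over $\Kbar$ contains at least $i$ points of $\Pi$.
Let $K^*\subset\Kbar^*$ be the ultrapowers with respect to a nonprincipal ultrafilter on $\mathbb{N}$.
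The field $K^*$ is separably closed, and the derivations of $K$ extend to it, so $X_{K^*}$ is generic.
The ultrapower $\Pi^*\subset M^s(K^*)$ is again permuted by $\Phi$, and it lies in the open set where the adjoint bundle is stable.
The ultraproduct of the $Z_i$ is a divisor over $\Kbar^*$ containing infinitely many points of $\Pi^*$.
This contradicts \eqref{eq: dense} for $X_{K^*}$.

(b) Let $\Pi$ be the set of all $[E_\rho]$ with $\rho$ irreducible.
For $p>2r-2$, the representation $\rho\otimes\rho^\vee$ is semisimple by Serre's theorem \cite{Ser}.
By Schur's lemma, $\ad\rho$ then has no trivial constituent.
Being semistable with no trivial Jordan--H\"older factor is an open condition.
So we conclude by Lemma \ref{lm: tower} and Proposition \ref{prop: rigidity}(b).
\end{proof}

For Theorem \ref{thm: rank two}, we also need the following case of the Manin--Mumford theorem in characteristic $p$ \cite{Hru,PR}.
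Let $A$ be a simple abelian variety over $\Kbar$ which is not isogenous to one defined over $\Fbar$.
Then every infinite set of torsion points of $A$ is Zariski dense.

\begin{proof}[Proof of Theorem \ref{thm: rank two}]
In characteristic zero, the families of Jacobians and of Prym varieties of \'etale double covers have monodromy of finite index in $\operatorname{Sp}_{2g}(\mathbb{Z})$ and $\operatorname{Sp}_{2g-2}(\mathbb{Z})$ respectively; see \cite{Loo}, and note that for $g=2$ the Prym is a nonconstant elliptic curve.
For all but finitely many $p$, the geometric $2$-adic monodromy groups in characteristic $p$ are the same as in characteristic zero \cite[Theorem 8.18.2]{Ka2}.
Hence the Jacobian and the Pryms of $X$ are simple, and are not isogenous to abelian varieties defined over $\Fbar$.

We divide the given set of torsion points into three parts.
The part where $\ad\rho$ is irreducible is finite or dense in $M$, by Theorem \ref{thm: higher rank}(a).
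If $\rho$ is reducible, then $[E_\rho]=[L\oplus L^{-1}]$ with $L$ torsion.
So this part is finite or dense in the variety (ii).

Finally, let $\rho$ be irreducible and $\ad\rho$ reducible.
Being self-dual of dimension $3$, the representation $\ad\rho$ has an invariant line.
This line is not isotropic, since the kernel of a nilpotent generator would be invariant under $\rho$.
So $\rho$ permutes the two eigenlines of a generator, and it is induced from a character of a subgroup of index $2$.
That is, $E_\rho=f_*L$ for an \'etale double cover $f$ and a torsion line bundle $L$, which lies on one of the finitely many translates $P$ in (iii).
The points coming from a given $P$ are finite in number or dense in its image.
\end{proof}

\section{Orbits and Hasse--Witt invariants}\label{sec: applications}

In this section, $X$ is generic, $p$ is large, and $r=2$ or $2g>r^2$.

\subsubsection*{Periodic subvarieties}\;

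An integral closed subvariety $W\subset M_{\Kbar}$ is \textit{periodic} if, for some $n\geq1$, the $n$-th Frobenius pullback of its general point is semistable and $\Phi^n$ maps $W$ dominantly to itself.

\begin{corollary}\label{cor: orbits}
\begin{enumerate}
\item[(a)] A periodic subvariety which contains a bundle $E$ with $\ad E$ stable is a point or all of $M$.
\item[(b)] Let $E\in M(\Kbar)$, and assume that $\ad E$ and all its iterated Frobenius pullbacks are stable.
Then the orbit of $E$ under $\Phi$ is finite or Zariski dense.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Consider the cycle of subvarieties formed by the iterated images.
A bundle with stable pullback is stable, so the general point of each member has stable adjoint bundle.
For some $e$, each member has a dense set of $K^{1/p^e}$-points.
Since $\Phi^e$ sends such points to $K$-points, each member is the closure of a set of $K$-points.
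Going around the cycle, the degree cannot increase strictly at every step.
So Proposition \ref{prop: rigidity}(a) applies if the dimension is positive.

(b) The closures of the sets $\{\Phi^iE:i\geq n\}$ stabilize for large $n$.
The map $\Phi$ permutes the irreducible components of the limit, so they are periodic.
If the orbit is infinite, then one of them has positive dimension, and we apply (a).
\end{proof}

\subsubsection*{Ordinary representations}\;

Let $\sigma$ be a continuous $n$-dimensional representation of $\pi_1(X)$ over $\Fbar$.
By Artin--Schreier theory, its \textit{generalized Hasse--Witt invariant} $\dim H^1(\pi_1(X),\sigma)$ is the dimension of the part of $H^1(X_{\Kbar},E_\sigma)$ on which a suitable power of Frobenius acts bijectively.
In particular,
\[\dim H^1(\pi_1(X),\sigma)\leq n(g-1)+\dim H^0(\pi_1(X),\sigma).\]
We call $\sigma$ \textit{ordinary} if equality holds.
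On the generic curve, all characters are ordinary by Nakajima \cite{Nak} and B.~Zhang \cite{BZ}, while Raynaud \cite{Ray} constructs non-ordinary \'etale covers.
For representations of Lie type, we get the following.

\begin{corollary}\label{cor: ordinary}
Let $\tau:\SL_r\to\operatorname{GL}_n$ be an algebraic representation over $\mathbb{F}_p$.
Then $\tau\circ\rho$ is ordinary for all but finitely many conjugacy classes of $\rho:\pi_1(X)\to\SL_r(\Fbar)$ with $\ad\rho$ irreducible.
In particular, it is ordinary for every surjection $\rho:\pi_1(X)\to\SL_r(\mathbb{F}_q)$ once the power $q$ of $p$ is large enough.
\end{corollary}
\begin{proof}
Let $B=F_*\cO_X/\cO_{X'}$.
If $E'$ is an $\SL_r$-bundle on $X'$ with $H^*(B\otimes\tau(E'))=0$, then the map $H^1(\tau(E'))\to H^1(\tau(F^*E'))$ is bijective.
This vanishing is an open condition on the irreducible stack of $\SL_r$-bundles.
It holds when $E'$ is a general direct sum of line bundles of degree $0$.
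Indeed, each summand of $\tau(E')$ is then trivial or general.
We have $H^*(B)=0$ because the generic curve is ordinary, and $H^*(B\otimes L)=0$ for general $L$ of degree $0$ by Raynaud's theorem \cite{Ray}.

By Theorem \ref{thm: higher rank}(a), the vanishing holds for the twist of $E_\rho$ on $X'$, apart from finitely many $\rho$.
Discard these and their finitely many conjugates $\rho^{(p^i)}$.
For every remaining $\rho$, all the Frobenius maps on $H^1$ along the orbit of $E_{\tau\circ\rho}$ are bijective, so $\tau\circ\rho$ is ordinary.
\end{proof}

\end{document}
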